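\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\title{Oriented planar graphs with distant directed triangles and no directed 4-cycles are 2-colourable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\maketitle

\begin{abstract}
Harutyunyan and Mohar conjectured that, for some $k$, every oriented planar graph without directed cycles of lengths $4,\dots,k$ is 2-colourable. We do not settle this in full. We prove it with $k=4$ when any two directed triangles are at distance at least three. We also show that, in a planar digraph of digirth at least five, every precolouring of vertices at pairwise distance at least three extends to a 2-colouring.
\end{abstract}

\section{Introduction}

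A \emph{$2$-colouring} of a digraph gives each vertex the colour 1 or 2 so that no directed cycle is monochromatic. The \emph{digirth} is the minimum length of a directed cycle, and an \emph{oriented graph} is a digraph of digirth at least three. Adjacency and distance always refer to the underlying undirected graph. A set of vertices is \emph{scattered} if any two of its members are at distance at least three.

Neumann-Lara \cite{N} asked whether all oriented planar graphs are 2-colourable. Harutyunyan and Mohar \cite{HM} proposed the following problem, which resembles Erd\H{o}s's relaxation of Steinberg's conjecture on 3-colourings.

\begin{conjecture}
\label{conj:HM}
There is an integer $k$ such that every oriented planar graph with no directed cycle of length $4,\dots,k$ is $2$-colourable.
\end{conjecture}

The difficulty lies in the directed triangles. Planar digraphs are 2-colourable if their digirth is at least five \cite{HM}, or even four \cite{LM}. The theorem of Li and Mohar \cite{LM} tolerates directed triangles if they all pass through one vertex. In another direction, the recent proof of Barnette's conjecture \cite{OAI} gives a 2-colouring whenever the underlying planar graph is 3-colourable. None of these results covers directed triangles spread over an arbitrary planar graph.

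For proper 3-colourings, distant triangles are the subject of Havel's problem, solved by Dvo\v{r}\'ak, Kr\'al' and Thomas \cite{DKT}. Borodin and Raspaud \cite{BR} had earlier obtained a small distance bound by also excluding cycles of one length. We prove a directed counterpart of the latter result. It establishes Conjecture~\ref{conj:HM} with $k=4$ when the directed triangles are at pairwise distance at least three. Our argument does not apply to closer triangles, and in that case the conjecture remains open.

The main theorem says that the colours of a scattered set can be chosen last, and freely.

\begin{theorem}
\label{thm:main}
Let $D$ be a planar digraph of digirth at least\/ $4$, and let $X\subseteq V(D)$ be scattered. Suppose that no vertex of $X$ is adjacent to two opposite vertices of a directed $4$-cycle. Then $D-X$ has a $2$-colouring all of whose extensions to $X$ are $2$-colourings of $D$.
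\end{theorem}

For $X=\emptyset$ this is the digirth-four theorem of \cite{LM}. For digirth at least five it shows that every precolouring of a scattered set extends, in analogy with Albertson's theorem on 5-colourings \cite{A}.

\begin{corollary}
\label{cor:triangles}
Let $D$ be an oriented planar graph in which every directed triangle is at distance at least\/ $3$ from all other directed triangles and at distance at least\/ $2$ from all directed $4$-cycles. Then $D$ is $2$-colourable.
\end{corollary}

The same theorem handles distant crossings, which were studied for list colourings in \cite{DLM}. The distance between two crossings is the distance between the sets of ends of the arcs involved.

\begin{corollary}
\label{cor:crossings}
A digraph of digirth at least\/ $5$ is $2$-colourable if it can be drawn in the plane with crossings at pairwise distance at least\/ $3$.
\end{corollary}

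To obtain either corollary, delete one arc from each directed triangle or crossing, and put one end of each deleted arc in $X$. The other ends are not in $X$, and Theorem~\ref{thm:main} applies to the remaining digraph. Now give each vertex of $X$ the colour opposite to that of the other end of its deleted arc. No monochromatic cycle can use a deleted arc, so we have a 2-colouring of the original digraph.

We follow the idea of Li and Mohar \cite{LM} of colouring the two sides of a Tutte cycle in the dual graph. They credit a related argument to Wu \cite{W}. Knauer, Rambaud and Ueckerdt \cite{KRU} used this idea to reprove Thomassen's theorem \cite{T} that every planar graph can be split into two induced subgraphs with no cycle longer than three. We borrow their way of keeping the outer triangle monochromatic. The new step is to delete $X$ before passing to the dual. The faces around a vertex of $X$ then become a single dual vertex, which the cycle visits at most once. The price is that the cycle may miss large regions, and these are recoloured by induction.

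It remains to prove Theorem~\ref{thm:main}.

\section{Proof of Theorem \ref{thm:main}}

A cycle $Z$ in a graph $H$ is a \emph{Tutte cycle} if every component of $H-V(Z)$ has at most three neighbours on $Z$. We need the following form of the Three Edge Lemma.

\begin{theorem}[Thomas and Yu \cite{TY}, Sanders \cite{S}]
\label{thm:three}
Any three edges on a facial cycle of a $2$-connected plane graph lie on a common Tutte cycle.
\end{theorem}

The three edges need not be distinct. We call a multigraph 2-connected if it is connected, contains a cycle, and has no loop and no cutvertex. Subdividing every edge twice shows that Theorem~\ref{thm:three} holds for such multigraphs too. All triangulations below are simple.

A \emph{hole} is an induced cycle of length at least four. Let $X$ be a scattered set in a graph $G$. An \emph{$X$-square} is a 4-cycle in which two opposite vertices have a common neighbour in $X$. Given a map $\varphi\colon V(G)\setminus X\to\{1,2\}$, a hole is \emph{bad} if all its vertices outside $X$ have the same colour. Thus the bad holes are those that become monochromatic under some extension of $\varphi$ to $X$. We call $\varphi$ \emph{safe} if every bad hole is an $X$-square.

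\begin{lemma}
\label{lem:triangulate}
Every planar graph $G$ with a scattered set $X$ is an induced subgraph of a plane triangulation in which $X$ is scattered.
\end{lemma}

\begin{proof}
Add isolated vertices if $G$ has fewer than three vertices. Add edges to obtain a triangulation, and subdivide each added edge twice. Every face is now bounded by a cycle $v_1\dots v_\ell$. Inside it, draw a new cycle $u_1\dots u_\ell$, join each $u_j$ to $v_j$ and $v_{j+1}$ (indices modulo $\ell$), and add a vertex adjacent to all the $u_j$.

The result is a triangulation in which no new edge joins two vertices of $G$. A new vertex has at most two neighbours in $G$, and if it has two, they are adjacent in $G$. Hence $X$ is still scattered.
\end{proof}

\begin{lemma}
\label{lem:main}
Let $G$ be a plane triangulation with outer triangle $T$, and let $X\subseteq V(G)$ be scattered. Put $K=T-X$, so that $K$ is a triangle or an edge. Then there is a safe map $\varphi\colon V(G)\setminus X\to\{1,2\}$ such that all vertices of $K$ have colour\/ $1$ and no bad hole contains an edge of $K$.
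\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. A triangulation on at most four vertices has no hole, so assume that $|V(G)|\ge5$. For $x\in X$, let $C_x$ be the cycle formed by the neighbours of $x$ in their cyclic order. Since $X$ is scattered, these cycles avoid $X$ and are pairwise vertex-disjoint.

\paragraph{A reduction at the outer triangle.}
Suppose that some $x\in X\setminus V(T)$ is adjacent to two vertices $u,v$ of $T$ and that $xuv$ is not a face. Then $T$ avoids $X$, and $xuv$ is a separating triangle. Apply induction to the two triangulations into which it cuts $G$, taking $xuv$ as the outer triangle of the inner one. Both maps give colour 1 to $u$ and $v$, so they combine. Every hole of $G$ lies in one of the two triangulations, and $uv$ is the only edge of $K$ in the inner one. The combined map is therefore as required.

We may assume that there is no such $x$. As $G\ne K_4$, it follows that
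\begin{equation}
\label{eq:star}
\text{each $C_x$ meets $K$ in nothing, in one vertex, or in one edge and its ends.}
\end{equation}

\paragraph{The cycle in the dual.}
Let $G'=G-X$. Its faces are the \emph{ordinary} faces, which are the faces of $G$ not incident with $X$, and one \emph{special} face $f_x$, bounded by $C_x$, for each $x\in X$. All faces are bounded by cycles, so $G'$ is 2-connected.

The graph $G-V(K)$ is connected, since $G$ is 3-connected and $T$ is facial. By \eqref{eq:star}, each $C_x-V(K)$ is nonempty and connected, so paths in $G-V(K)$ can be rerouted around the vertices of $X$. Hence $G'-V(K)$ is nonempty and connected. Contracting $K$ to a vertex $\kappa$, and deleting the loop if one arises, therefore turns $G'$ into a 2-connected plane multigraph.

Let $H$ be the dual of this multigraph. It is also 2-connected. It is obtained from the dual of $G'$ by deleting the edges dual to those of $K$, together with the vertex $T$ if $T$ is a face of $G'$.

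At most three vertices of $H$ are faces of $G'$ incident with an edge of $K$. They all lie on the facial cycle of $H$ corresponding to $\kappa$. By Theorem~\ref{thm:three}, $H$ has a Tutte cycle $Z$ that contains them. Give colour 1 to the vertices of $K$ and to all other vertices of $G'$ on the same side of $Z$ as $\kappa$. Give colour 2 to the remaining vertices of $G'$. Call this map $\varphi_0$.

An edge of $G'$ has ends of different colours exactly when its dual edge lies on $Z$. Since $Z$ is a cycle, each colour class induces a nonempty connected subgraph of $G'$. Call a face of $G'$ \emph{crossed} if it is a vertex of $Z$. A crossed face has exactly two bichromatic edges, and an uncrossed face is monochromatic. In particular, a crossed ordinary face has exactly one monochromatic edge. We shall also use the following observation.
\begin{equation}
\label{eq:side}
\text{All crossed faces lie on the same side of any monochromatic cycle of $G'$.}
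\end{equation}

\paragraph{The uncrossed faces.}
A \emph{patch} is a component of $H-V(Z)$, regarded as a set of faces of $G'$. If $T$ is a face of $G'$, then its three neighbouring faces are crossed. Otherwise both faces incident with the edge $K$ are crossed. Hence the patches are exactly the components of the dual of $G'$ minus $V(Z)$, apart from the component $\{T\}$ when it exists. No patch contains the outer face of $G'$.

Let $R$ be a patch. Both $R$ and its complement are connected in the dual of $G'$, so $R$ consists of the faces inside a cycle $\partial R$ of $G'$. All vertices on or inside $\partial R$ have the same colour, which we call the colour of $R$. Each edge of $\partial R$ has a crossed face on its outer side, and at most three different faces occur in this way. We call them the \emph{neighbours} of $R$. An ordinary neighbour contains only one edge of $\partial R$.

If all neighbours of $R$ are ordinary, then $\partial R$ is a triangle. The patch cannot have two special neighbours. Indeed, all but at most one of the edges of $\partial R$ would then lie on their special neighbours. These edges form a connected subgraph, whereas the cycles $C_x$ are pairwise disjoint.

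Suppose that $R$ has exactly one special neighbour $f_x$. Since $f_x$ is crossed, the vertices of $C_x$ with the colour of $R$ form a subpath $A$ of $C_x$. The cycle $\partial R$ contains an edge of $A$ but is not contained in $A$. So it contains a path $Q$ with distinct ends $m,m'\in V(A)$ that has no edge and no inner vertex on $C_x$. The edges of $Q$ lie on distinct ordinary neighbours of $R$, and hence $Q$ has at most two edges.

Let $P$ be the subpath of $A$ from $m$ to $m'$. By \eqref{eq:side}, all faces on the side of $P\cup Q$ opposite to $f_x$ are uncrossed. They form a connected set in the dual and include the faces of $R$ along $Q$, so they belong to $R$. Thus every edge of $P$ separates $R$ from $f_x$, and
\[
\partial R=P\cup Q .
\]
If $Q$ has two edges and $mm'$ is an edge of $G$ other than $P$, then the same argument, applied to the cycle formed by $P$ and $mm'$, shows that $mm'$ is drawn inside $\partial R$.

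\paragraph{Cells.}
With each patch $R$ we associate one or two cycles of $G$, called \emph{cells}. We keep the notation above.
\begin{itemize}
\item[(a)] If $R$ has no special neighbour, its cell is the triangle $\partial R$.
\item[(b)] If $Q$ is the edge $mm'$, the cell is the triangle $xmm'$.
\item[(c)] If $Q=mym'$ and $m,m'$ are nonadjacent, the cell is the 4-cycle $xmym'$.
\item[(d)] If $Q=mym'$ and $m,m'$ are adjacent, then $mym'$ is a cell. If $P$ has more than one edge, then $xmm'$ is a second cell.
\end{itemize}
Every cell is an induced cycle; in case (c), note that $y$ is not on $C_x$.

The closed discs bounded by the cells of $R$ together consist of the closed disc bounded by $\partial R$ and, when $x$ lies on a cell, the triangles spanned by $x$ and the edges of $P$. None of these triangles is $T$, because an edge of $K$ is incident with no face of a patch. For the same reason, no edge of $K$ lies in the closed disc of a cell. Different cells have disjoint interiors. All vertices outside $X$ in the closed disc of a cell have the colour of its patch.

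Call a vertex \emph{deep} if it lies strictly inside a cell. The deep vertices are those strictly inside the cycles $\partial R$, together with the inner vertices of the paths $P$. Let $G_0$ be the plane graph obtained from $G$ by deleting all deep vertices. It has the following three properties.
\begin{itemize}
\item[(i)] Every face of $G_0$ is a triangle or is bounded by a cell of type (c).
\item[(ii)] Each colour class induces a connected subgraph of $G_0-X$.
\item[(iii)] In $G_0$, every vertex of $X$ has neighbours of both colours, and every other vertex has a neighbour of the opposite colour.
\end{itemize}
Property (i) is clear. For (ii), a monochromatic path of $G'$ that passes through the interior of a cell $B$ can be rerouted along $B-X$, which is connected and has the same colour.

For (iii), first note that no end of a bichromatic edge is deep. If $x\in X$ is not deep, then $f_x$ is crossed, and so $C_x$ has a bichromatic edge. Now let $v$ be a vertex of $G'$ incident with no bichromatic edge. We show that $v$ is deep. It lies on no crossed ordinary face and on at most one special face, so at most one face at $v$ is crossed. If $T$ is a face of $G'$, then by \eqref{eq:star} each vertex of $T$ lies on two distinct crossed faces, and so $v$ is not on $T$. The uncrossed faces at $v$ are consecutive around $v$ and therefore belong to one patch $R$. If no face at $v$ is crossed, then $v$ is strictly inside $\partial R$. Otherwise the crossed face is some $f_x$, both edges of $C_x$ at $v$ lie on $\partial R$, and $v$ is an inner vertex of $P$. In both cases $v$ is deep, which proves (iii).

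\paragraph{Recolouring the cells.}
For a cell $B$, let $G_B$ be the subgraph of $G$ in its closed disc. If $B=xmym'$ has type (c), add the edge $mm'$ outside $B$ so that $mym'$ becomes the outer triangle. In every case $G_B$ is a triangulation in which $X\cap V(G_B)$ is scattered. Its outer triangle minus $X$ has vertex set $V(B)\setminus X$, which is monochromatic.

The graph $G_B$ is smaller than $G$, since it contains no vertex of the other colour. Apply induction to $G_B$, exchanging the names of the colours if necessary, and recolour the vertices strictly inside $B$ accordingly. Let $\varphi$ be the map obtained by doing this for all cells. It agrees with $\varphi_0$ on $G_0-X$, and in particular on $K$.

\paragraph{Every bad hole lies in the closed disc of a cell.}
Let $Y$ be a bad hole for $\varphi$. Let $i$ be the colour of its vertices outside $X$, and let $j$ be the other colour.

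Suppose first that $Y$ has no deep vertex. By (ii), all vertices of $G_0$ with colour $j$ lie on the same side of $Y$. By (iii), the other side contains no vertex of $G_0$. As $Y$ is induced, it bounds a face of $G_0$, and by (i) it is a cell.

Suppose next that $Y$ has a vertex strictly inside a cell $B$ and also a vertex strictly outside $B$. Then $Y$ contains a path $S$ with distinct ends on $B$ and with all its inner vertices, at least one, strictly outside $B$. The ends of $S$ are nonadjacent, since $Y$ is induced and also visits the interior of $B$. Hence $B=xmym'$ has type (c), the vertices $m,y,m'$ have colour $i$, and $S$ joins $m$ to $m'$ or $x$ to $y$.

The edges $my$ and $ym'$ lie on crossed ordinary faces $myz$ and $ym'z'$. Their third vertices $z,z'$ have colour $j$ and are not deep. By (iii), $x$ has a neighbour $p$ of colour $j$ in $G_0$. By (ii), any two of $z,z',p$ are joined by a path of colour $j$ in $G_0-X$, and such a path avoids both $S$ and $B$.

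If $S$ joins $m$ to $m'$, take a curve from $x$ to $y$ inside $B$. Close it up with the edge $yz$, a path of colour $j$ from $z$ to $p$, and the edge $px$. If $S$ joins $x$ to $y$, take a curve from $m$ to $m'$ inside $B$. Close it up with $m'z'$, a path of colour $j$ from $z'$ to $z$, and $zm$. In both cases we obtain a simple closed curve that separates the ends of $S$ and is disjoint from $S$, a contradiction.

\paragraph{Conclusion of the induction.}
Let $Y$ be a bad hole, contained in the closed disc of a cell $B$. No edge of $K$ lies in that disc, so $Y$ contains no edge of $K$. If $Y$ is an induced cycle of $G_B$, then it is an $X$-square by the induction hypothesis.

Otherwise $B=xmym'$ has type (c) and $Y$ contains both $m$ and $m'$. Each of the two paths of $Y$ between these vertices forms, together with the added edge $mm'$, an induced cycle of $G_B$ whose vertices outside $X$ all have the same colour. By the induction hypothesis, no bad hole of $G_B$ contains the edge $mm'$ of its outer triangle. Both cycles are therefore triangles. So $Y$ is a 4-cycle whose opposite vertices $m$ and $m'$ are adjacent to $x$, that is, an $X$-square. Thus $\varphi$ is safe.
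\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:triangulate}, the underlying graph of $D$ is an induced subgraph of a triangulation $G$ in which $X$ is scattered. Take a safe map for $G$ from Lemma~\ref{lem:main} and restrict it to $D-X$. Extend it to $X$ arbitrarily, and suppose that $D$ has a monochromatic directed cycle. Let $Y$ be a shortest one.

A chord of $Y$, whichever way it is directed, would give a shorter monochromatic directed cycle. So $Y$ is induced. Its length is at least four, and hence it is a bad hole of $G$. It follows that $Y$ is an $X$-square. Since $D$ is induced in $G$, some vertex of $X$ is adjacent in $D$ to two opposite vertices of the directed 4-cycle $Y$, contrary to the hypothesis.
\end{proof}

\end{document}
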